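\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\1}{{\bf 1}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Vc}{{\mathcal V}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fl}{{\mathfrak l}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A sharp form of Ado's theorem for Banach--Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

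\begin{abstract}
We determine which bounds on iterated brackets force a Banach--Lie algebra to have a faithful bounded representation. For a submultiplicative sequence $(w_n)$, all Banach--Lie algebras whose $n$-fold brackets are bounded by $w_n$ have such representations if and only if $w_n\le C^n/n!$ for some $C$. Otherwise there is a metabelian counterexample, which does not inject continuously into any algebra with continuous inversion. This answers Wojty\'nski's question on quasinilpotent Banach--Lie algebras in the negative, and shows that Ado's theorem holds for the Banach members of a variety only if the variety is nilpotent. We also construct a connected Banach--Lie group that injects into the unit group of a complete algebra with continuous inversion, although its norm continuous representations do not separate points.
\end{abstract}

\maketitle

\section{Introduction}

A Banach--Lie algebra is called \emph{linear} if it has an injective continuous homomorphism into a Banach algebra. Ado's theorem says that every finite-dimensional Lie algebra is linear, and the subject of this paper is how much of that theorem survives in infinite dimensions. We show that an estimate
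\begin{equation}\label{type}
\|[x_1,[x_2,\dots,[x_n,y]\dots]]\|\le w_n\|x_1\|\cdots\|x_n\|\,\|y\|\qquad(n\ge1),
\end{equation}
with a positive submultiplicative sequence $(w_n)$, guarantees linearity precisely when $w_n\le C^n/n!$ for some constant $C$ (Theorem~\ref{main}). In that case the Lie algebra is even a closed subalgebra of a Banach algebra. For every other sequence, linearity fails already for a metabelian Lie algebra on a separable reflexive space. It follows that a system of polynomial identities guarantees linearity precisely when it implies nilpotency (Corollary~\ref{varieties}).

The linearity problem goes back to van Est and Korthagen \cite{vEK64}, who found Banach--Lie algebras that belong to no Lie group and hence are not linear. Van Est and \'Swierczkowski \cite{vES73} used path algebras to show that the existence of a Lie group is not enough either; see \cite[Remark VIII.7]{Ne06} and \cite{GN26} for accounts of the subject. Wojty\'nski \cite{Wo98} proved that the Baker--Campbell--Hausdorff (BCH) series converges everywhere on a \emph{quasinilpotent} Banach--Lie algebra, that is, one in which every $\ad x$ has spectrum $\{0\}$. He asked whether all these algebras are linear \cite[Question 2]{Wo98}. The best positive result we know of is due to I.~and D.~Belti\c t\u a \cite{BB15}, who settled the nilpotent case, thereby answering a question of Neeb. Our theorem contains their linearity result and shows that the answer to Wojty\'nski's question is negative. A separate construction shows that it stays negative on Hilbert spaces (Corollary~\ref{wojtynski}). These results concern classes of Lie algebras; we do not give an intrinsic test for the linearity of a single one.

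In locally convex Lie theory one replaces Banach algebras by algebras with continuous inversion (CIAs), and one wants to know whether more groups become linear in this way. For connected finite-dimensional Lie groups nothing changes, by a theorem of Belti\c t\u a and Neeb \cite{BN08} which extends work of Luminet and Valette \cite{LV94}. Nor do our metabelian examples inject into CIAs. Nevertheless, the two notions of linearity differ for connected Banach--Lie groups, as we prove in Theorem~\ref{cia}.

Our positive result comes from an estimate for the canonical projection of the enveloping algebra $U(\g)$ onto $\g$, which was studied by Solomon \cite{So68}. The growth of the Bernoulli numbers shows that this estimate cannot be improved; it plays a similar role in \cite{ESW17}. The real task is to pass from the failure of one construction to the failure of all representations. For this we introduce a norm on Lie algebra valued functions on a finite grid. It forces every representation to behave, on average over the grid, like the canonical projection. The averaging uses the generalized Rademacher functions of \cite{AG89}. For Theorem~\ref{cia} we need a CIA in which long products can be much larger than powers, a phenomenon discovered by \.Zelazko \cite{Ze94}. We build one from tensor powers of the identical representation of an operator algebra.

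Section~2 collects definitions and a few identities. Section~3 contains the embedding theorem, and Section~4 the quasinilpotent counterexamples. In Section~5 we construct the CIA just mentioned. The main results are assembled in Section~6.

\section{Preliminaries}

Lie algebras are defined over $\K\in\{\R,\C\}$, and their homomorphisms are $\K$-linear unless stated otherwise. Banach algebras and CIAs are complex and unital. We write $\Hc$ for a separable infinite-dimensional complex Hilbert space, $\Bc(X)$ for the bounded operators on $X$, and $r(\cdot)$ for the spectral radius.

\subsection*{Preliminaries on topological algebras}

\begin{definition}
A \emph{CIA} is a Hausdorff locally convex algebra $\Ac$ with jointly continuous multiplication, open unit group $\Ac^\times$, and continuous inversion. A \emph{Fr\'echet CIA} is one that is complete and metrizable. It need not be locally multiplicatively convex.
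\end{definition}

The following estimate is well known. It requires no completeness.

\begin{lemma}\label{powers}
For each continuous seminorm $p$ on a CIA $\Ac$ there is a continuous seminorm $q$ such that
\begin{equation}\label{pq}
p(a^m)\le q(a)^m,\qquad p(ba^m)\le q(b)q(a)^m\qquad(a,b\in\Ac,\ m\ge1).
\end{equation}
\end{lemma}

\begin{proof}
Choose a continuous seminorm $p'\ge p$ with $p(ab)\le p'(a)p'(b)$. There are $M\ge1$ and an open absolutely convex $0$-neighborhood $U$ such that $\1-U\subseteq\Ac^\times$ and $p'((\1-a)^{-1})\le M$ on $U$. If $a\in U$ and $\lambda$ is a linear functional with $|\lambda|\le p'$, then $\zeta\mapsto\lambda((\1-\zeta a)^{-1})$ is holomorphic near the closed unit disc, with Taylor coefficients $\lambda(a^m)$. Cauchy's estimates and the Hahn--Banach theorem give $p'(a^m)\le M$. Let $q$ be $M$ times the gauge of $U$. Then $p'(a^m)\le q(a)^m$ for all $a\in\Ac$ and $m\ge1$, which implies \eqref{pq}.
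\end{proof}

\begin{remark}\label{groups}
Three standard facts let us pass to groups.
\begin{itemize}
\item[(a)] If $\Ac$ is a Mackey complete CIA, then $\Ac^\times$ is a Lie group with Lie algebra $\Ac$. It is locally exponential, meaning that $\exp$ is a local diffeomorphism at $0$, and in this chart the product is given by the BCH series \cite{Gl02}.
\item[(b)] Continuous homomorphisms between locally exponential Lie groups are smooth \cite[Section IV.1]{Ne06}.
\item[(c)] Let $\rho$ be an injective continuous homomorphism of a Banach--Lie algebra $\g$ into such an algebra $\Ac$. Then the group generated by $e^{\rho(\g)}$ has the structure of a connected Banach--Lie group with Lie algebra $\g$ and exponential map $x\mapsto e^{\rho(x)}$, and its inclusion into $\Ac^\times$ is smooth. This is a case of the Integral Subgroup Theorem \cite[Section IV.4]{Ne06}, \cite[Theorem 9.2.4]{GN26}.
\end{itemize}
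\end{remark}

\begin{definition}
A \emph{weight} is a sequence $w=(w_n)_{n\ge0}$ of positive numbers with $w_0=1$ and $w_{m+n}\le w_mw_n$. A normed Lie algebra is \emph{of type $w$} if it satisfies \eqref{type}.
\end{definition}

For $C>0$ and $\alpha\ge0$ the sequence $C^n/(n!)^\alpha$ is a weight. Being of type $w$ is inherited by $\ell^2$-sums and by quotients modulo closed ideals. By multilinearity, it suffices to check that the left side of \eqref{type} is at most $w_n$ on a set whose absolutely convex hull is the unit ball.

\subsection*{Algebraic preliminaries}

By the Poincar\'e--Birkhoff--Witt theorem, $U(\g)$ is the direct sum of the spaces $U^m=\operatorname{span}\{x^m\mid x\in\g\}$, $m\ge0$. Let $P\colon U(\g)\to\g$ be the projection onto $U^1=\g$. We recall the proof of a classical formula; compare \cite{So68}.

\begin{lemma}\label{projection}
There are real numbers $c_\sigma$, $\sigma\in S_n$, with $|c_\sigma|\le1$ and
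$$P(x_1\cdots x_n)=\frac1n\sum_{\sigma\in S_n}c_\sigma\,[x_{\sigma(1)},[\dots,[x_{\sigma(n-1)},x_{\sigma(n)}]\dots]]\qquad(x_1,\dots,x_n\in\g).$$
\end{lemma}

\begin{proof}
The formal series $Z=\log(e^{t_1x_1}\cdots e^{t_nx_n})$ has coefficients in $\g$, so $Z^m$ has coefficients in $U^m$. The coefficient of $t_1\cdots t_n$ in $e^Z$ is $x_1\cdots x_n$. Hence $P(x_1\cdots x_n)$ is the coefficient of $t_1\cdots t_n$ in $Z$.

We compute the latter in the free associative algebra. A permutation $\sigma$ with $d$ descents can be cut into $j$ nonempty increasing words in $\binom{n-1-d}{j-1-d}$ ways. By the logarithmic series, $x_{\sigma(1)}\cdots x_{\sigma(n)}$ therefore has the coefficient
$$c_\sigma=\sum_{j=d+1}^n\frac{(-1)^{j-1}}j\binom{n-1-d}{j-1-d}=\int_0^1(-t)^d(1-t)^{n-1-d}\,dt.$$
Finally, replacing each word of a homogeneous Lie polynomial of degree $n$ by its iterated bracket multiplies the polynomial by $n$ (Dynkin--Specht--Wever).
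\end{proof}

For $n\ge1$ let $\fk_n$ be the Lie algebra with basis $x,v_0,\dots,v_n$ and brackets
$$[x,v_j]=v_{j+1}\quad(j<n),\qquad[x,v_n]=[v_i,v_j]=0.$$
It is nilpotent and metabelian. Define the Bernoulli numbers by $t/(e^t-1)=\sum B_jt^j/j!$. Euler's formula for the even zeta values gives
\begin{equation}\label{euler}
|B_n|\ge2\,n!/(2\pi)^n\qquad(n\ge2\text{ even}).
\end{equation}

\begin{lemma}\label{bernoulli}
In $U(\fk_n)$ there is a relation
\begin{equation}\label{relation}
B_nv_n=v_0x^n+\sum_{i=1}^Dc_iu_i^{m_i}
\end{equation}
with $c_i\in\R$, $2\le m_i\le n+1$, and $u_i\in\operatorname{span}_\R\{x,v_0,\dots,v_{n-1}\}$.
\end{lemma}

\begin{proof}
Let $a$ and $b$ be the commuting operators of left and right multiplication by $x$, so that $v_j=(a-b)^jv_0$. Take the coefficient of $t^n$ in the identity of power series
$$e^{tb}=\frac{t(a-b)}{e^{t(a-b)}-1}\cdot\frac{e^{ta}-e^{tb}}{t(a-b)}$$
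and apply it to $v_0$. This yields
$$v_0x^n=B_nv_n+\sum_{j=0}^{n-1}\frac{n!\,B_j}{j!\,(n-j+1)!}\sum_{k=0}^{n-j}x^kv_jx^{n-j-k}.$$
The inner sum is the coefficient of $s$ in the polynomial $(x+sv_j)^{n-j+1}$. By interpolation it is a real linear combination of values of this polynomial at real points.
\end{proof}

\begin{lemma}\label{four}
The identity operator on $\Hc$ is a sum of four commuting operators, each unitarily equivalent to $\diag(\1,-\1,0)$ on $\Hc^3$.
\end{lemma}

\begin{proof}
Let $Q_i$, $i\in\mathbb Z/4\mathbb Z$, be orthogonal projections of infinite rank with sum $\1$, and take the operators $Q_i+Q_{i+1}-Q_{i+2}$.
\end{proof}

\section{Embeddings into Banach algebras}

\begin{proposition}\label{embedding}
Let $\g$ be a Banach--Lie algebra of type $(C^n/n!)$. Then there are a Banach algebra $\Bc$ and a homomorphism $\iota\colon\g\to\Bc$ with $\|\iota(x)\|=C\|x\|$ for all $x$. Moreover, $x\mapsto e^{\iota(x)}$ is a homeomorphism of $\g$ onto a closed subgroup of $\Bc^\times$, and this subgroup is a Banach--Lie group with Lie algebra $\g$.
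\end{proposition}

\begin{proof}
Lemma~\ref{projection} gives
\begin{equation}\label{Pbound}
\|P(x_1\cdots x_n)\|\le\frac{n!}n\,\frac{C^{n-1}}{(n-1)!}\prod_i\|x_i\|=C^{n-1}\prod_i\|x_i\|.
\end{equation}
For $u\in U(\g)$ put
$$|u|=\inf\Bigl(|c|+\sum_\nu C^{n_\nu}\|x_{\nu,1}\|\cdots\|x_{\nu,n_\nu}\|\Bigr),$$
the infimum being taken over all finite representations $u=c\1+\sum_\nu x_{\nu,1}\cdots x_{\nu,n_\nu}$ with $n_\nu\ge1$ and $x_{\nu,i}\in\g$. This is a submultiplicative seminorm with $|\1|=1$. From \eqref{Pbound} we get $C\|Pu\|\le|u|$, and hence $|x|=C\|x\|$ on $\g$. Let $\Bc_0$ be the Hausdorff completion of $U(\g)$. We take $\Bc=\Bc_0$ if $\K=\C$. If $\K=\R$, we take its complexification, with an algebra norm extending that of $\Bc_0$.

Identify $\g$ with its image. The projection $P$ extends continuously to $\Bc_0$, and $P(e^x)=x$. Thus $x\mapsto e^x$ is a homeomorphism onto the closed set $\{u\in\Bc_0\mid u=e^{Pu}\}$. The BCH formula gives
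$$e^{tx}e^{ty}=\exp P(e^{tx}e^{ty})$$
for small real $t$, and by analyticity this holds for all real $t$. So $e^\g$ is a group. In the chart $P$ its product is the analytic map $(x,y)\mapsto P(e^xe^y)$, which agrees with the BCH series near $0$.
\end{proof}

\begin{remark}\label{nilpotent}
Every nilpotent Banach--Lie algebra satisfies the hypothesis for large $C$. So does $C([0,1],\fk)$ with the bracket $[f,g](t)=\int_0^t[f(t-s),g(s)]\,ds$, for an arbitrary Banach--Lie algebra $\fk$. This algebra is nilpotent only if $\fk$ is.
\end{remark}

\section{Central elements annihilated by all representations}

Relation \eqref{relation} would bound the image of $v_n$ in any representation by a small multiple of the image of $v_0x^n$, if the powers $u_i^{m_i}$ could be neglected. The next lemma makes them negligible without changing the bounds on brackets.

\begin{lemma}\label{grid}
Let $w$ be a weight and $n\ge1$. There are a finite direct sum $\h_n$ of copies of $\fk_n$, a norm of type $w$ on $\h_n$, and a central element $z_n\in\h_n$ of norm $1$ with the following property. Let $\varphi\colon\h_n\to\Ac$ be a homomorphism into a CIA, let $p,q$ satisfy \eqref{pq}, and assume that $q(\varphi(y))\le C\|y\|$ for all $y$, where $C\ge1$. Then
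\begin{equation}\label{gridbound}
|B_n|\,w_n\,p(\varphi(z_n))\le2(2C)^{n+1}.
\end{equation}
\end{lemma}

\begin{proof}
{\bf Step 1:} The norm.

Give $\fk_n$ the $\ell^1$-norm for the basis $x,v_0/w_0,\dots,v_n/w_n$. A nonzero $k$-fold bracket of these basis vectors has the form $\pm v_{j+k}/w_j$, with norm $w_{j+k}/w_j\le w_k$. So $\fk_n$ is of type $w$. Fix a relation \eqref{relation}, rescaled so that $\|u_i\|\le1$, and an integer $N\ge1+\sum_i|c_i|$.

Put $\Omega=\{1,\dots,N\}^D$. An \emph{$i$-line} is a subset of $\Omega$ obtained by fixing all coordinates except the $i$-th. Let $\h_n$ be the Lie algebra of all functions $\Omega\to\fk_n$, with the pointwise bracket. Write $\delta_t$ for the indicator function of $t\in\Omega$. We take as unit ball of $\h_n$ the absolutely convex hull of the following \emph{generators}:
\begin{itemize}
\item[(a)] $\delta_tu$, where $t\in\Omega$, $u\in\fk_n$, and $\|u\|\le1$;
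\item[(b)] $\alpha u_i$, where $1\le i\le D$ and $\alpha\colon\Omega\to[-1,1]$ vanishes outside some $i$-line.
\end{itemize}
They form a compact spanning set, so this defines a norm.

{\bf Step 2:} The norm is of type $w$.

Two generators of kind (b) with the same index $i$ commute. For any other pair of generators the supports have at most one common point. Hence a $k$-fold bracket of generators, $k\ge1$, has the form $\delta_tu$, where $u$ is the corresponding bracket of their values at $t$. These values lie in the unit ball of $\fk_n$. Therefore $\|\delta_tu\|\le\|u\|\le w_k$.

{\bf Step 3:} The central element.

Put $z_n=|\Omega|^{-1}\sum_t\delta_tv_n/w_n$. It is central and has norm at most $1$. Let $\lambda\in\fk_n^*$ be the coordinate functional of $v_n/w_n$. Since $\lambda(u_i)=0$, the functional $y\mapsto\sum_t\lambda(y(t))$ is bounded by $1$ on the generators. Its value at $z_n$ is $1$, so $\|z_n\|=1$.

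{\bf Step 4:} The estimate.

Fix $i$ and an $i$-line $L$, and write $m=m_i$ and $a_t=\varphi(\delta_tu_i)$. Let $\xi_t$, $t\in L$, be independent and uniformly distributed on the $m$-th roots of unity. The expectation of $\xi_{t_1}\cdots\xi_{t_m}$ is $1$ if all the indices coincide, and $0$ otherwise. Thus
$$\sum_{t\in L}a_t^m=\E\Bigl(\sum_{t\in L}\xi_ta_t\Bigr)^m.$$
Splitting $\xi$ into real and imaginary parts, we get $\sum_{t\in L}\xi_ta_t=\varphi(y)+\sqrt{-1}\,\varphi(y')$ with two generators $y,y'$ of kind (b). Hence $p(\sum_{t\in L}a_t^m)\le(2C)^m$. As $\Omega$ is the disjoint union of $|\Omega|/N$ such lines,
$$p\Bigl(\frac1{|\Omega|}\sum_{t\in\Omega}\varphi(\delta_tu_i)^{m_i}\Bigr)\le\frac{(2C)^{n+1}}N.$$
We also have $p(\varphi(\delta_tv_0)\varphi(\delta_tx)^n)\le C^{n+1}$ for each $t$. Now apply the homomorphism $u\mapsto\varphi(\delta_tu)$ to \eqref{relation} and average over $t$. The result is
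$$|B_n|\,w_n\,p(\varphi(z_n))\le C^{n+1}+\frac{(2C)^{n+1}}N\sum_i|c_i|\le2(2C)^{n+1}.\qedhere$$
\end{proof}

\begin{proposition}\label{metabelian}
Let $w$ be a weight with $\sup_n(n!\,w_n)^{1/n}=\infty$. Then there are a separable reflexive Banach--Lie algebra $\g$ of type $w$ and a nonzero central element $z\in\g$ which is annihilated by every continuous homomorphism of $\g$ into a CIA. The algebra $\g$ satisfies all identities common to the algebras $\fk_n$. In particular it is metabelian.
\end{proposition}

\begin{proof}
Let $\h$ be the $\ell^2$-sum of the algebras $\h_n$ of Lemma~\ref{grid}. Let $\g$ be its quotient by the closed span of the central elements $nz_n-z_1$, and let $z$ be the common image of the elements $nz_n$. Then $\g$ is separable, reflexive and of type $w$, and it satisfies the stated identities. Choose $\Lambda_n\in\h_n^*$ of norm $1$ with $\Lambda_n(z_n)=1$. The functional $\sum_n\Lambda_n/n$ is bounded on $\h$ and has the value $1$ at each $nz_n$. Hence $z\ne0$.

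Let $\varphi\colon\g\to\Ac$ be a continuous homomorphism into a CIA, and let $p$ be a continuous seminorm on $\Ac$. Choose $q$ by Lemma~\ref{powers}, and $C\ge1$ with $q(\varphi(y))\le C\|y\|$. The maps $\h_n\to\g$ are contractive, so \eqref{gridbound} and \eqref{euler} give
$$p(\varphi(z))\le\frac{n(2C)^{n+1}(2\pi)^n}{n!\,w_n}\qquad(n\ge2\text{ even}).$$
Since $(n+1)!\,w_{n+1}\le(n+1)w_1\cdot n!\,w_n$, the sequence $(n!\,w_n)^{1/n}$ is unbounded on the even integers too. Therefore $p(\varphi(z))=0$ for every $p$, and $\varphi(z)=0$.
\end{proof}

The norms of Lemma~\ref{grid} are not Euclidean, and on Hilbert spaces we use a different obstruction. It is suggested by the path algebras of \cite{vES73}, with paths replaced by jets of bounded holomorphic functions.

\begin{proposition}\label{hilbert}
There is a quasinilpotent complex Banach--Lie algebra which is a separable Hilbert space and is not linear.
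\end{proposition}

\begin{proof}
{\bf Step 1:} There are $T_1,\dots,T_{12}\in\Bc(\Hc)$ with $T_i^2=0$, and Laurent polynomials $\alpha_i\in\{s-1,1-s^{-1}\}$, such that $\prod_i(\1+\alpha_i(s)T_i)=s\1$.

In ${\rm SL}_2(\C)$ put $e(a)=\1+aE_{12}$, $f(a)=\1+aE_{21}$, and $W(s)=e(s)f(-s^{-1})e(s)$. Then $\diag(s,s^{-1})=W(s)W(1)^{-1}$. Write $e(s)=e(s-1)e(1)$ and $f(-s^{-1})=f(1-s^{-1})f(-1)$, and move the constant factors to the right by conjugation. This expresses $\diag(s,s^{-1})$ as a product of three factors of the required form. By Lemma~\ref{four}, $s\1$ is a product of four fixed unitary conjugates of $\diag(s,s^{-1},1)$.

{\bf Step 2:} There are a constant $b$ and finite-dimensional nilpotent Lie algebras $\fl_n$ with Hilbert norms, satisfying $\|[x,y]\|\le6\|x\|\|y\|$, with the following property. Each $\fl_n$ contains elements $a_1,\dots,a_{12}$ of norm at most $8b$ whose BCH product $c_n$ is central, and $\|c_n\|\to\infty$.

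On the unit disc let $\psi(t)=\sqrt{-1}\log(1-t)$. This function is unbounded, whereas $e^{\pm\psi}\in H^\infty$. Regard the $n$-jet of $\psi$ as an element $\psi_n$ of the quotient Banach algebra $R_n=H^\infty/t^{n+1}H^\infty$. By Montel's theorem, $\|\psi_n\|\to\infty$. In the projective tensor product $\Bc(\Hc)\otimes R_n$ put $a_i=T_i\otimes\alpha_i(e^\psi)$. The norms of these elements have a bound $b$ independent of $n$. All products of $n+1$ of them vanish, so they generate a finite-dimensional nilpotent Lie algebra $\fl_n$. By Step~1, $\prod_ie^{a_i}=e^{\1\otimes\psi_n}$. Hence their BCH product is the central element $c_n=\1\otimes\psi_n$.

On the free associative algebra with twelve generators consider the pre-Hilbert norm
$$\Bigl\|\sum_uF_uu\Bigr\|^2=\sum_u|F_u|^2(|u|+1)^2(4b)^{2|u|},$$
where $u$ runs over the words and $|u|$ is the length. We have
$$\sum_{j=0}^k\frac{(k+1)^2}{(j+1)^2(k-j+1)^2}\le4\sum_{j\ge1}j^{-2}<9,\qquad\sum_{k\ge0}\Bigl(\frac{12}{16}\Bigr)^k=4.$$
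By the Cauchy--Schwarz inequality, these give $\|FG\|\le3\|F\|\|G\|$ and $\|F(a_1,\dots,a_{12})\|\le2\|F\|$. Give $\fl_n$ the quotient norm coming from the subspace of Lie polynomials. This is a Hilbert norm with the required bounds, and $\|c_n\|\ge\|\psi_n\|/2$.

{\bf Step 3:} Gluing.

For each $m\ge1$ put $M=M_m=2^{m^2}$, and choose $n$ with $\|c_n\|\ge M^2$. Multiply the norm of $\fl_n$ by $6m$, so that its bracket has norm at most $1/m$. Take one copy of this algebra for every $\zeta\in\C$ with $\zeta^{M^2}=1$, and let $z_{m,\zeta}$ be the element $c_n/(M\zeta)$ of that copy. Form the $\ell^2$-sum of all the copies, for all $m$. On it, each $\ad y$ is a direct sum of nilpotent operators whose norms tend to $0$, so it is quasinilpotent. Since $\sum_{m,\zeta}\|z_{m,\zeta}\|^{-2}\le\sum_m m^{-2}$, some bounded functional has the value $1$ at every $z_{m,\zeta}$. Divide by the closed span of the differences of these central elements. We obtain a quasinilpotent Lie algebra on a Hilbert space, in which they have a common image $z\ne0$.

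Let $\tau$ be a continuous homomorphism of this algebra into a Banach algebra, and put $Z=\tau(z)$. On each nilpotent copy, $y\mapsto e^{\tau(y)}$ is multiplicative for the BCH product. Hence $\|e^{M\zeta Z}\|\le e^{Cm}$, with $C$ independent of $m$ and $\zeta$. Averaging $\zeta^{-1}e^{M\zeta Z}$ over $\zeta$ gives
$$M\|Z\|\le e^{Cm}+\sum_{j>M^2}\frac{(M\|Z\|)^j}{j!}.$$
The last sum tends to $0$ as $m\to\infty$, and so does $e^{Cm}/M$. Thus $Z=0$.
\end{proof}

\section{An infinite tensor product with continuous inversion}

In this section $\K=\C$. Given $n\ge1$ and an integer $N=N_n\ge4$, to be chosen below, let $\g_n=\Bc(\Hc^N)$. We view it as the algebra of $N\times N$ matrices over $\Bc(\Hc)$, with matrix units $E_{ik}$ and with the norm
$$|a|=\sum_{i<k}\|a_{ik}\|+N\sum_{i\ge k}\|a_{ik}\|.$$
This norm is submultiplicative, so $|[a,b]|\le2|a||b|$. Let $\Ac_n$ be the algebra of bounded operators on the Hilbert space $(\Hc^N)^{\otimes n}$, and consider the Lie algebra homomorphism
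$$\rho_n\colon\g_n\to\Ac_n,\qquad\rho_n(a)=\sum_{\nu=1}^n\1^{\otimes(\nu-1)}\otimes a\otimes\1^{\otimes(n-\nu)}.$$
Note that $\rho_n(\1)=n\1$. We first show that a homomorphism with this property into a Banach algebra must have norm at least proportional to $n$.

\begin{lemma}\label{level}
Let $\tau$ be a Lie algebra homomorphism of $\g_n$ into a Banach algebra, with $\|\tau(a)\|\le C|a|$. Then $\exp(2\pi\sqrt{-1}\,\tau(\1))=\1$ and $r(\tau(\1))\le104\,C$.
\end{lemma}

\begin{proof}
We may assume that $\tau$ is a representation on a Banach space. Put $e=E_{1N}$, $f=E_{N1}$, $h=E_{11}-E_{NN}$, and $T=2^{N-2}$. Let
$$u=e^{2E_{12}}e^{2E_{23}}\cdots e^{2E_{N-2,N-1}},$$
and let $u'$ be the same product without its first factor. The elements
$$y=uE_{N-1,N}u^{-1}=\sum_{i=1}^{N-1}2^{N-1-i}E_{iN},\qquad y'=u'E_{N-1,N}u'^{-1}=y-Te$$
commute. Using $\tau(e^abe^{-a})=e^{\tau(a)}\tau(b)e^{-\tau(a)}$, we see that $e^{\tau(y)}$ and $e^{-\tau(y')}$ have norms at most $e^{4CN}$. Since $|f|=N$, it follows that
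\begin{equation}\label{short}
\|\exp(T\tau(e))\exp(\tau(f))\|\le e^{9CN}.
\end{equation}

The restriction of $\tau$ to the span of $e,h,f$ integrates to the simply connected group ${\rm SL}_2(\C)$. Hence $\exp(2\pi\sqrt{-1}\,\tau(h))=\1$. So $\tau(h)$ is diagonalizable with finitely many integer eigenvalues, and it is similar to $-\tau(h)$. An eigenvector for the largest eigenvalue $\mu=r(\tau(h))$ generates the irreducible module of dimension $\mu+1$. On that module the operator in \eqref{short} is the $\mu$-th symmetric power of
$\left(\begin{smallmatrix}1+T&T\\1&1\end{smallmatrix}\right)$,
a matrix with an eigenvalue greater than $T$. Thus $\mu(N-2)\log2\le9CN$, and $\mu\le26\,C$ because $N\ge4$.

By Lemma~\ref{four}, $\1$ is a sum of four commuting unitary conjugates of $h$. Every unitary operator is an exponential. Therefore $\tau(\1)$ is a sum of four commuting operators similar to $\tau(h)$, and both assertions follow.
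\end{proof}

The situation changes if a single algebra norm is replaced by a scale of norms. Below, $\E_\sigma$ denotes the average over $\sigma\in S_m$.

\begin{lemma}\label{scale}
For each $n\ge1$ one can choose $N_n\ge4$ and norms $p_j=p_j^{(n)}$, $j\ge0$, on $\Ac_n$, all equivalent to the operator norm, such that the following hold with $\theta=2^n$.
\begin{itemize}
\item[(1)] $p_j(\1)=1$ for all $j$.
\item[(2)] $p_j(\rho_n(a))\le|a|$ for $a\in\g_n$ and $j\le n$.
\item[(3)] For all $j\ge0$, $m\ge1$, and $a_1,\dots,a_m\in\Ac_n$,
$$\bigl(\E_\sigma\,p_j(a_{\sigma(1)}\cdots a_{\sigma(m)})^\theta\bigr)^{1/\theta}\le p_{j+1}(a_1)\cdots p_{j+1}(a_m).$$
\end{itemize}
In particular $p_j\le p_{j+1}$.
\end{lemma}

\begin{proof}
{\bf Step 1:} The constants.

Put $R_j=2^jn$, $\ell_n=1$, and $\ell_j=0$ for $j>n$. Whenever $\ell_{j+1}$ has been defined, set $Q_j=n^2R_j^{\theta\ell_{j+1}}$. For $j=n-1,\dots,0$ choose successively an integer $\ell_j\ge1$ such that, for all integers $L,t\ge0$,
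\begin{equation}\label{threshold}
L+t\ell_{j+1}>\ell_j\quad\Longrightarrow\quad2^{-L}(Q_j^t/t!)^{1/\theta}\le1.
\end{equation}
This is possible because the inequality on the right fails for only finitely many pairs $(L,t)$. Then put $K_0=1$ and $K_{j+1}=e^{2Q_j}K_j$ for all $j\ge0$. None of these constants depends on $N$, and we fix an integer $N=N_n\ge\max(4,nK_n)$.

{\bf Step 2:} The norms.

A \emph{letter} is an operator $\rho_n(bE_{ik})$ with $i<k$, $b\in\Bc(\Hc)$, and $\|b\|\le1$; we call $i$ its \emph{row}. A \emph{word of length $l$} is a product of $l$ letters. Its operator norm is at most $n^l$. Let $p_j$ be the gauge of the absolutely convex hull of the set $\Sigma_j$ consisting of
\begin{itemize}
\item the \emph{short words}: words of length $l$ with $1\le l\le\ell_j$;
\item the \emph{scaled words}: $R_j^{-l}$ times a word of length $l\ge0$, including $\1$;
\item the \emph{small operators}: operators of norm at most $1/K_j$.
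\end{itemize}
As $\Sigma_j$ is bounded and contains a ball, $p_j$ is equivalent to the operator norm, and $p_j\le K_j\|\cdot\|$.

If $\xi$ is a unit vector in the first summand of $\Hc^N$, then all letters annihilate $\xi^{\otimes n}$. The corresponding vector state is therefore bounded by $1$ on $\Sigma_j$, which proves (1). For $j\le n$ the letters belong to $\Sigma_j$, while for $i\ge k$ we have $p_j(\rho_n(bE_{ik}))\le K_nn\|b\|\le N\|b\|$. This proves (2).

{\bf Step 3:} Few orderings give a nonzero product.

The left side of (3) is a seminorm in each $a_i$. So it suffices to bound it by $1$ when all $a_i$ lie in $\Sigma_{j+1}$. Assign each $a_i$ to one of the three kinds, and fix a spelling of each word. Suppose that there are $t$ short words and $s$ small operators, and that the scaled words have total length $L$. We claim that
\begin{equation}\label{rare}
\operatorname{Prob}\bigl(a_{\sigma(1)}\cdots a_{\sigma(m)}\ne0\bigr)\le\frac{((s+1)n^2)^t}{t!}.
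\end{equation}

Fix the positions of all factors except the short words. This leaves $t$ free positions and $t!$ arrangements. The small operators cut the product into $s+1$ stretches, each a scalar multiple of a word. Suppose that the product is nonzero. Expand every letter as a sum over the $n$ tensor slots, and select a nonzero term in the expansion of each stretch. Within a stretch, the letters placed in a given slot have strictly increasing rows, because $E_{ik}E_{i'k'}\ne0$ forces $i'=k>i$.

Label each short word by its stretch and by the slot of its first letter. For each free position, record the slot in the label of the word occupying it. There are at most $((s+1)n)^tn^t$ possibilities for these data. They determine the arrangement, since the words with a given label must fill the corresponding positions in increasing order of the rows of their first letters. This proves \eqref{rare}.

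{\bf Step 4:} Proof of (3).

Assume first that $s\ge1$. Scaled words have operator norm at most $1$. So for every ordering the value of $p_j$ on the product is at most $K_jK_{j+1}^{-s}n^{t\ell_{j+1}}$. By \eqref{rare}, the left side of (3) is at most
$$K_jK_{j+1}^{-s}\Bigl(\frac{((s+1)Q_j)^t}{t!}\Bigr)^{1/\theta}\le K_jK_{j+1}^{-s}e^{(s+1)Q_j}=(K_je^{Q_j})^{1-s}\le1.$$

Now let $s=0$. Each product is then $R_{j+1}^{-L}$ times a word of length at most $L+t\ell_{j+1}$. If this number is at most $\ell_j$, then $p_j$ is at most $1$ on each product. In any case $p_j$ is at most $2^{-L}R_j^{t\ell_{j+1}}$ on each product, so \eqref{rare} bounds the left side of (3) by $2^{-L}(Q_j^t/t!)^{1/\theta}$. For $j<n$ we conclude by \eqref{threshold}. For $j\ge n$ the set $\Sigma_{j+1}$ has no short words, so $t=0$ and the bound is again at most $1$.
\end{proof}

From now on $N_n$ is chosen as in Lemma~\ref{scale}.

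\begin{proposition}\label{tensor}
Let $\widetilde\g$ be the $\ell^1$-sum of the Banach--Lie algebras $\g_n$, $n\ge1$, and let $\1_n$ denote the identity operator in $\g_n$. There are a nonzero Fr\'echet CIA $\Ac$ and a continuous homomorphism $\rho\colon\widetilde\g\to\Ac$ with $\rho(\1_n)=n\1$ for all $n$.
\end{proposition}

\begin{proof}
{\bf Step 1:} The algebra.

Let $\Ac^0$ be the union of the algebraic tensor products $\Ac_1\otimes\cdots\otimes\Ac_k$ under the maps $a\mapsto a\otimes\1$. For a bounded sequence $J=(j_n)$ of nonnegative integers, let $P_J$ be the projective tensor norm formed from the norms $p^{(n)}_{j_n}$. It is well defined on $\Ac^0$ by Lemma~\ref{scale}(1), it increases with $J$, and $P_J(\1)=1$. Write $P_j$ if $J$ is constant with value $j$, and put $J+1=(j_n+1)$. We have
$$\E_\sigma\,P_J(a_{\sigma(1)}\cdots a_{\sigma(m)})\le P_{J+1}(a_1)\cdots P_{J+1}(a_m).$$
For elementary tensors this follows from Lemma~\ref{scale}(3) and H\"older's inequality, because $\sum_n2^{-n}\le1$. The general case follows since the left side is a seminorm in each variable. In particular,
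\begin{equation}\label{PJ}
P_J(ab)\le2P_{J+1}(a)P_{J+1}(b),\qquad P_J(a^m)\le P_{J+1}(a)^m.
\end{equation}
Let $\Ac$ be the completion of $\Ac^0$ for the norms $P_j$, $j\ge0$. It is a nonzero Fr\'echet space with jointly continuous multiplication. All $P_J$ extend continuously to $\Ac$, and \eqref{PJ} remains valid.

{\bf Step 2:} $\Ac$ is a CIA.

Let $a\in\Ac$ with $P_1(a)<1$, and fix $j$. Put $J_k=(0,\dots,0,j,j,\dots)$, with $k$ initial zeros. The seminorms $P_{J_k+1}$ are all dominated by $P_{j+1}$, and on any given element of $\Ac^0$ they eventually agree with $P_1$. So they converge pointwise to $P_1$ on $\Ac$. Choose $k$ with $P_{J_k+1}(a)<1$. On each of the first $k$ factors the norms $p_j^{(n)}$ and $p_0^{(n)}$ are equivalent, so $P_j\le cP_{J_k}$ for some constant $c$. Hence
$$P_j(a^m)\le c\,P_{J_k+1}(a)^m\qquad(m\ge1).$$
Since $j$ was arbitrary, the Neumann series of $a$ converges in $\Ac$. Thus $\Ac^\times$ contains a neighborhood of $\1$ and is open. Moreover, $P_j((\1-a)^{-1}-\1)\le\sum_{m\ge1}P_{j+1}(a)^m$. So inversion is continuous at $\1$, and hence everywhere.

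{\bf Step 3:} The homomorphism.

Regard $\Ac_n$ as the $n$-th factor of $\Ac$. For fixed $j$, Lemma~\ref{scale}(2) gives $P_j(\rho_n(a))\le|a|$ for all $n\ge j$. The finitely many remaining maps $\rho_n$ are bounded for $P_j$ as well. So $\rho((a_n))=\sum_n\rho_n(a_n)$ defines a continuous linear map. It is a Lie algebra homomorphism because different factors commute.
\end{proof}

\section{Linear and CIA-linear Banach--Lie groups}

We can now state the sharp form of Ado's theorem. It holds over $\R$ and over $\C$.

\begin{theorem}\label{main}
For a weight $w$ the following are equivalent:
\begin{itemize}
\item[(1)] There is $C>0$ with $w_n\le C^n/n!$ for all $n$.
\item[(2)] Every Banach--Lie algebra of type $w$ is topologically isomorphic to a closed Lie subalgebra of a Banach algebra.
\item[(3)] Every Banach--Lie algebra of type $w$ is linear.
\item[(4)] For every separable, reflexive, metabelian Banach--Lie algebra of type $w$, the continuous homomorphisms into CIAs separate the points.
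\end{itemize}
\end{theorem}

\begin{proof}
Proposition~\ref{embedding} gives (1)$\Rightarrow$(2). The implications (2)$\Rightarrow$(3)$\Rightarrow$(4) are immediate, and (4)$\Rightarrow$(1) is Proposition~\ref{metabelian}.
\end{proof}

\begin{corollary}\label{wojtynski}
A quasinilpotent Banach--Lie algebra need not be linear. There is a metabelian counterexample, and there is a counterexample on a Hilbert space. Moreover, there is a contractible Banach--Lie group with metabelian Lie algebra that has a nontrivial central one-parameter subgroup lying in the kernel of every continuous homomorphism into the unit group of a Mackey complete CIA.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{metabelian} with $w_n=(n!)^{-1/2}$. The resulting algebra $\g$ is quasinilpotent because $w_n^{1/n}\to0$. The Hilbert space example is Proposition~\ref{hilbert}.

For the last assertion take $\K=\R$. By \cite{Wo98} the BCH series converges on all of $\g\times\g$, and it makes $\g$ a contractible Banach--Lie group. By Remark~\ref{groups}(a) and (b), a homomorphism $\eta$ as in the statement satisfies $\eta(\exp y)=e^{\varphi(y)}$ for some continuous Lie algebra homomorphism $\varphi$. Since $\varphi(z)=0$, the kernel of $\eta$ contains $\exp(\R z)$.
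\end{proof}

A \emph{variety} is the class of all Lie algebras over $\K$ that satisfy a given set of polynomial identities.

\begin{corollary}\label{varieties}
For a variety $\Vc$ the following are equivalent:
\begin{itemize}
\item[(1)] All members of $\Vc$ are nilpotent.
\item[(2)] Every Banach--Lie algebra in $\Vc$ is linear.
\item[(3)] For every Banach--Lie algebra in $\Vc$, the continuous homomorphisms into CIAs separate the points.
\end{itemize}
\end{corollary}

\begin{proof}
The implication (1)$\Rightarrow$(2) is the theorem of \cite{BB15}; it also follows from Remark~\ref{nilpotent}. Clearly (2) implies (3).

Assume that (1) fails. By Zelmanov's theorem \cite{Ze88}, a Lie algebra of characteristic zero satisfying an identity $(\ad x)^jy=0$ is nilpotent. So no such identity holds throughout $\Vc$. The free algebra of $\Vc$ on two generators $x,y$ is bigraded, because $\K$ is infinite. Its component of bidegree $(j,1)$ is spanned by the nonzero element $(\ad x)^jy$. Divide by all components of degree at least $2$ in $y$, and by those of bidegree $(j,1)$ with $j>n$. The quotient is $\fk_n$. Thus $\Vc$ contains every $\fk_n$, and hence also the algebra that Proposition~\ref{metabelian} provides for the weight $w_n=1$. So (3) fails.
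\end{proof}

Our last theorem shows that the coincidence of the two notions of linearity, proved in \cite{BN08} in finite dimensions, does not extend to Banach--Lie groups.

\begin{theorem}\label{cia}
There are a Fr\'echet CIA $\Ac$ and a connected complex Banach--Lie group $G$, with Lie algebra $\g$, such that:
\begin{itemize}
\item[(1)] There are injective continuous homomorphisms $\g\to\Ac$ and $G\to\Ac^\times$.
\item[(2)] There is a nonzero central element $z\in\g$ such that every continuous real-linear homomorphism of $\g$ into a Banach algebra vanishes on $\C z$.
\item[(3)] The subgroup $\exp_G(\C z)\cong\C^\times$ lies in the kernel of every continuous homomorphism of $G$ into the unit group of a Banach algebra.
\end{itemize}
\end{theorem}

\begin{proof}
Take $\rho\colon\widetilde\g\to\Ac$ from Proposition~\ref{tensor} and put $\g=\widetilde\g/\ker\rho$. Let $G$ be the group that Remark~\ref{groups}(c) associates with the induced injection $\g\to\Ac$. Then (1) holds. Let $z$ be the class of $\1_1$. Its image in $\Ac$ is $\1$, so $z$ is central and nonzero, and $\exp_G(\C z)=\C^\times\1$. The class of $\1_n$ is $nz$.

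Let $\tau$ be a complex-linear homomorphism of $\g$ into a Banach algebra, of norm at most $C$. The maps $\g_n\to\g$ are contractive, so Lemma~\ref{level} gives
$$n\,r(\tau(z))\le104\,C\quad\text{for all }n,\qquad\exp(2\pi\sqrt{-1}\,\tau(z))=\1.$$
Thus $Z=2\pi\sqrt{-1}\,\tau(z)$ is quasinilpotent and $Z\sum_{k\ge0}Z^k/(k+1)!=0$. The sum is invertible, whence $\tau(z)=0$.

A real-linear homomorphism $\tau$ is the sum of the two homomorphisms
$$\tau_\pm(a)=\tfrac12\bigl(\tau(a)\mp\sqrt{-1}\,\tau(\sqrt{-1}\,a)\bigr).$$
Here $\tau_+$ is complex-linear, and $\tau_-$ is complex-linear as a map into the conjugate Banach algebra. Both vanish on $\C z$, which proves (2). Assertion (3) follows from (2) and Remark~\ref{groups}(b).
\end{proof}

\end{document}
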